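\documentclass[11pt,leqno]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\vP}{\mathbf{P}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\go}{\omega}
\newcommand{\tgo}{\tilde\omega}
\newcommand{\hgo}{\hat\omega}
\newcommand{\gb}{\beta}
\newcommand{\ga}{\alpha}
\newcommand{\eps}{\varepsilon}
\newcommand{\fZ}{\mathfrak{Z}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\tod}{\xrightarrow[n\to\infty]{(d)}}

\title{A short proof of the high temperature limits for the\\ $(1+1)$-dimensional directed polymer with heavy-tailed disorder}
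\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dey and Zygouras proved the six moment conjecture of Alberts, Khanin and Quastel for the directed polymer at intermediate disorder, and found Gaussian and Poissonian limits for heavier tails. Their proof removes the large weights by a multi-scale argument. We replace that argument by one first moment inequality, valid for every law of the disorder, and obtain short proofs of all three limit theorems. The inequality also settles the borderline tail exponent six, where the original statement needs a restriction: convergence to the stochastic heat equation holds if and only if $x^6\,\pr(\go>x)=o((\log x)^{11/2})$.
\end{abstract}

\section{Introduction}

\subsection{The model}
Let $(\go_v)_{v\in\bZ^2}$ be i.i.d.\ real random variables, with probability $\pr$ and expectation $\E$, and let $\go$ stand for any one of them. Let $(s_i)_{i\ge0}$ be a simple random walk on $\bZ$ started at $0$, with law $\vP$, expectation $\langle\cdot\rangle$ and transition probabilities $p(i,x)=\vP(s_i=x)$. The energy of a path and the partition function at inverse temperature $\gb_n>0$ are
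\[
H^\go(s):=\sum_{i=1}^n\go_{i,s_i},\qquad Z_n^\go:=\big\langle e^{\gb_nH^\go}\big\rangle .
\]

Alberts, Khanin and Quastel \cite{AKQ14} showed that if $\gb_n=\gb n^{-1/4}$ and $\go$ has exponential moments and variance one, then $Z_n^\go/\E Z_n^\go$ converges in distribution to
\[
\cZ_{\sqrt2\gb}:=1+\sum_{j\ge1}(\sqrt2\gb)^j\int_{0<t_1<\dots<t_j\le1}\int_{\bR^j}\prod_{l=1}^j\rho(t_l-t_{l-1},x_l-x_{l-1})\,W(\dd t_l\,\dd x_l).
\]
Here $t_0=x_0=0$, $\rho(t,x)=(2\pi t)^{-1/2}e^{-x^2/2t}$ and $W$ is space-time white noise. This variable has the law of the solution at $(1,0)$ of the stochastic heat equation with flat initial data. They conjectured that six moments are enough.

Dey and Zygouras \cite{DZ16} proved the conjecture and also described the diffusive regime for heavier tails. Their central step is to show that large weights may be discarded, which they do by cutting the path space into a sequence of scales. Berger and Torri \cite{BT19} later determined all weak coupling limits for tail exponents below two, using entropy-controlled last passage percolation. Cao and Rang \cite{CR26} recently adapted the multi-scale argument to spatially correlated disorder. In this article we prove the three limit theorems of \cite{DZ16} without decomposing the path space.

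We refer to the following assumptions.
\begin{itemize}
\item[\bf(A)] $\bar F(x):=\pr(\go>x)=x^{-\ga}L(x)$ for $x>0$, with $\ga>0$ and $L$ slowly varying.
\item[\bf(B)] $\E\go=0$ and $\E\go^2=1$.
\item[\bf(C)] $\pr(\go\le-x)/\bar F(x)\to c_-\in[0,\infty)$ as $x\to\infty$.
\item[\bf(T)] $\tau_n:=n^{3/2}(\log n)^{1/2}\,\bar F(\gb_n^{-1}\log n)\to0$ as $n\to\infty$.
\end{itemize}
Put $m_n:=\inf\{x:\bar F(x)\le n^{-3/2}\}$. Under (A) we have $m_n=n^{3/(2\ga)+o(1)}$. If moreover $\ga>2$ and $\gb_nm_n$ is bounded, then (T) holds, because Potter's bounds give $\bar F(\gb_n^{-1}\log n)\le C\bar F(m_n)/\log n$. With $x_\pm=\max\{\pm x,0\}$, the centering constants are
\[
c_n^{(r)}:=n\log\E\Big[e^{-\gb_n\go_-}+\sum_{j=1}^r\frac{\gb_n^j}{j!}\go_+^j\Big].
\]
The main theorem is the following.

\begin{thm}[$\ga\ge6$]\label{thm:main}
Assume {\rm(B)} and $\gb_nn^{1/4}\to\gb\in[0,\infty)$. Assume either that $\E\go_+^6<\infty$, as is the case under {\rm(A)} with $\ga>6$, or that {\rm(A)} holds with $\ga=6$ together with {\rm(T)}.
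\begin{itemize}
\item If $\gb>0$, then $\ \log Z_n^\go-c_n^{(4)}\tod\log\cZ_{\sqrt2\gb}$.
\item If $\gb=0$, then $\ \dfrac{\log Z_n^\go-c_n^{(3)}}{\gb_nn^{1/4}}\tod\mathcal N(0,2\pi^{-1/2})$.
\end{itemize}
\end{thm}

Theorem 1.1 of \cite{DZ16} is stated for all $\ga\ge6$, without (T). (We follow the arXiv version.) Its proof goes through Proposition 2.3 of that paper, which requires $\gb_nm_n$ to be bounded, a condition stronger than (T). In fact (T) cannot be dropped.

\begin{prop}[$\ga=6$]\label{prop:sharp}
Assume {\rm(A)} with $\ga=6$, {\rm(B)} and $\gb_nn^{1/4}\to\gb\in[0,\infty)$. If {\rm(T)} fails, then $\log Z_n^\go-c_n^{(r)}$ is not tight for $r=3,4$, so the conclusion of Theorem \ref{thm:main} is false.
\end{prop}

Thus Theorem \ref{thm:main} contains every true case of the original statement. For $\ga=6$ and $\gb>0$, the points $y_n=\gb_n^{-1}\log n$ satisfy $y_{n+1}/y_n\to1$, and $\tau_n$ is comparable to $L(y_n)(\log y_n)^{-11/2}$. So (T) then says exactly that $L(x)=o((\log x)^{11/2})$.

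The same proof covers lower moments. The next result contains \cite[Theorem 1.2]{DZ16}, where $\gb_nm_n$ is assumed to converge.

\begin{thm}[$2<\ga\le6$]\label{thm:gauss}
Assume {\rm(A)} with $\ga\in(2,6]$, {\rm(B)} and {\rm(T)}. If $\ga=6$, assume also that $\gb_nn^{1/4}\to0$. Let $r=2$ if $\ga\le3$ and $r=3$ if $\ga>3$. Then
\[
\frac{\log Z_n^\go-c_n^{(r)}}{\gb_nn^{1/4}}\tod\mathcal N(0,2\pi^{-1/2}).
\]
\end{thm}

For $\ga\in(1/2,2)$, let $\cP$ be a Poisson process on $\bR\times[0,1]\times\bR$ with intensity $\eta=\frac12\nu(\dd w)\,\dd t\,\dd x$, where $\nu(\dd w)=\ga|w|^{-1-\ga}(\ind_{w>0}+c_-\ind_{w<0})\,\dd w$. Set $g_b(w):=(e^{bw}-1)/b$ for $b>0$ and $g_0(w):=w$. Set $\kappa:=(1-c_-)\ga/(1-\ga)$ for $\ga\ne1$ and $\kappa:=0$ for $\ga=1$. Define
\begin{equation}\label{eq:W}
\cW_\gb^{(\ga)}:=\int\big(g_\gb(w)-w\ind_{|w|\le1}\big)\rho(t,x)\,\dd\cP+\int_{|w|\le1}w\rho(t,x)\,\dd(\cP-\eta)+\frac\kappa2 .
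\end{equation}
This is the variable of \cite{DZ16} with its terms regrouped, since $\kappa/2$ equals $\int_{|w|\le1}w\rho\,\dd\eta$ for $\ga<1$ and $-\int_{|w|>1}w\rho\,\dd\eta$ for $\ga>1$. Convergence of the integrals is checked in Section \ref{sec:heavy}. The last result is \cite[Theorem 1.4]{DZ16}.

\begin{thm}[$1/2<\ga<2$]\label{thm:heavy}
Assume {\rm(A)} with $\ga\in(1/2,2)$ and {\rm(C)}, and let $\E\go=0$ if $\ga>1$. If $\gb_nm_n\to\gb\in[0,\infty)$, then
\[
\frac{\sqrt n}{\gb_nm_n}\Big(\log Z_n^\go-n\gb_n\E\big[\go\ind_{|\go|\le m_n}\big]\ind_{\ga=1}\Big)\tod2\cW_\gb^{(\ga)} .
\]
\end{thm}

\subsection{Heuristics}
Visiting a given site $(i,x)$ with $i$ of order $n$ costs the walk an entropy of order $\log n+x^2/n$. About $n^{3/2}\sqrt{\log n}$ sites can therefore be visited at a cost of order $\log n$. Condition (T) says that none of them offers an energy $\gb_n\go$ of that order. For $\ga<2$ this threshold was identified by Berger and Torri \cite[Regimes 3 and 4]{BT19}.

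More generally, an energy $u\gg\log n$ matters only within distance of order $\sqrt{nu}$ of the axis, that is, on about $n^{3/2}\sqrt u$ sites. This suggests that the large weights should be measured by their moment of order $1/2$, which is finite for $\ga>1/2$.

\subsection{Strategy}
The plan of truncating the weights, balancing energy against entropy and expanding what remains is that of \cite{DZ16}. The expansion itself comes from \cite{AKQ14}. What changes is the way the balance is carried out.

In \cite{DZ16} the large weights are summed over each of a sequence of boxes. The boxes are chosen differently for $\ga>8$, $6<\ga\le8$ and $\ga\le6$, and a lower tail bound on the truncated partition function is needed beforehand. We form a single sum, in which a large weight at $(i,x)$ is divided by $x^2$. When this sum is small, every path collects from the large weights at most a small multiple of $\max_is_i^2/n$, and paths near the axis collect nothing. The Gaussian tail of the maximum of the walk absorbs this gain.

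We then compare the truncated partition function in $L^2$ with the linearized one, $\langle\prod_i(1+\gb_n\go_{i,s_i})\rangle$. A linearization is also used in \cite{CR26}. Ours keeps the original weights, so no invariance principle for triangular arrays, such as that of \cite{CSZ17}, is needed. Apart from textbook facts we use only the two results in Theorem \ref{thm:input}, which also underlie \cite{DZ16} and do not involve the large weights.

\subsection{Roadmap}
Sections \ref{sec:trunc} and \ref{sec:main} contain the whole proof of Theorem \ref{thm:main}. Theorems \ref{thm:gauss} and \ref{thm:heavy} are proved in Sections \ref{sec:gauss} and \ref{sec:heavy}. Proposition \ref{prop:sharp} is proved in Section \ref{sec:sharp}, using a bridge estimate from the appendix.

Sums over $v=(i,x)$ run over $1\le i\le n$ and $i+x$ even. We write $\|\cdot\|$ for the $L^2(\pr)$ norm, and $o_\pr$, $O_\pr$ for bounds in probability. The positive constants $c,C$ do not depend on $n$ and may change between occurrences. Outside Section \ref{sec:trunc}, $n$ is taken large. For Karamata's theorem and Potter's bounds see \cite[Sections 1.5 and 1.6]{BGT87}.

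\section{Comparison with the truncated partition function}\label{sec:trunc}

Given $k>0$, truncate the environment either by $\tgo_v=\go_v\ind_{\go_v\le k}$ or by $\tgo_v=\go_v\ind_{|\go_v|\le k}$. Put
\[
\hgo_v:=\go_v-\tgo_v,\qquad\mu:=\E e^{\gb_n\tgo}.
\]
In both cases $\hgo_v$ is either zero or larger than $k$ in absolute value. The next lemma makes no assumption on the law of $\go$.

\begin{lem}\label{lem:key}
Let $R\ge1$ and $\gb_nk\le R^2/8$. There is an event $G$ such that, with an absolute constant $C$,
\[
\pr(G^c)\le5R\,n^{3/2}\,\E|\hgo/k|^{1/2}
\qquad\text{and}\qquad
\E\big[\,|Z_n^\go-Z_n^{\tgo}|\,\ind_G\big]\le C\gb_nk\,e^{-R^2/4}\mu^n .
\]
\end{lem}

\begin{proof}
With the conventions $0/0=0$ and $a/0=\infty$ for $a>0$, define
\[
S:=\sum_{(i,x)}\frac{|\hgo_{i,x}|}{k}\,\frac{R^2n}{x^2},\qquad G:=\{S\le1\}.
\]
For $a\ge1$ we have $\sum_{x\in\bZ}\min\{1,a^2/x^2\}\le1+4a\le5a$. Take $a=R\sqrt n\,|\hgo/k|^{1/2}$, which is either $0$ or at least $1$. This gives
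\[
\pr(G^c)\le\E\min\{1,S\}\le n\,\E\sum_{x\in\bZ}\min\{1,a^2/x^2\}\le5R\,n^{3/2}\,\E|\hgo/k|^{1/2}.
\]

For a path $s$, let $Y:=\max_{i\le n}s_i^2/n$. On $G$ we have $\sum_i|\hgo_{i,s_i}|\le kY/R^2$. If $Y\le R^2$, this sum is at most $k$, so all its terms vanish. Since $|e^z-1|\le|z|e^{|z|}$, it follows that on $G$, for every path,
\[
\big|e^{\gb_nH^{\hgo}(s)}-1\big|\le\gb_nk\,Ye^{Y/8}\,\ind_{Y>R^2}\le\gb_nk\,e^{-R^2/4}\,Ye^{3Y/8}.
\]
The right side does not depend on the environment. Multiply by $e^{\gb_nH^{\tgo}(s)}$, whose expectation is $\mu^n$, and average over the path and the environment:
\[
\E\big[\,|Z_n^\go-Z_n^{\tgo}|\,\ind_G\big]\le\gb_nk\,e^{-R^2/4}\mu^n\,\big\langle Ye^{3Y/8}\big\rangle .
\]
The last factor is bounded, by the maximal Hoeffding inequality $\vP(Y>y)\le2e^{-y/2}$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

For a field $X=(X_v)$, the linearized partition function is
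\begin{equation}\label{eq:chaos}
\fZ_n(X):=\Big\langle\prod_{i=1}^n(1+X_{i,s_i})\Big\rangle
=1+\sum_{j=1}^n\ \sum_{\substack{1\le i_1<\dots<i_j\le n\\x_1,\dots,x_j\in\bZ}}\ \prod_{l=1}^jp(i_l-i_{l-1},x_l-x_{l-1})\,X_{i_l,x_l},
\end{equation}
where $i_0=x_0=0$. We quote two known facts.

\begin{thm}\label{thm:input}
Let $\gb>0$.
\begin{itemize}
\item[\rm(i)] {\rm\cite[Theorem 2.1]{AKQ14}} Under {\rm(B)}, $\fZ_n(\gb n^{-1/4}\go)$ converges in distribution to $\cZ_{\sqrt2\gb}$.
\item[\rm(ii)] {\rm\cite{M91}} $\cZ_{\sqrt2\gb}>0$ almost surely.
\end{itemize}
\end{thm}

We also need the usual second moment computation for \eqref{eq:chaos}, of the kind found in \cite{AKQ14,CSZ17}.

\begin{lem}\label{lem:L2}
Let $(X_v,X'_v)$ be i.i.d.\ pairs of centered variables with $n^{1/4}\|X\|\le K$ and $n^{1/4}\|X'\|\le K$. Then, with $C$ depending only on $K$,
\[
\|\fZ_n(X)-\fZ_n(X')\|\le Cn^{1/4}\|X-X'\|,\qquad
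\Big\|\fZ_n(X)-1-\sum_vp(v)X_v\Big\|\le C\sqrt n\,\|X\|^2 .
\]
\end{lem}

\begin{proof}
Terms of \eqref{eq:chaos} with different sets of sites are orthogonal. We have $\sum_xp(d,x)^2=p(2d,0)\le(\pi d)^{-1/2}$. Hence the squares of the coefficients of degree $j$ add up to at most
\begin{equation}\label{eq:dir}
\sum_{d_1+\dots+d_j\le n}\ \prod_{l=1}^j(\pi d_l)^{-1/2}\le\int_{t_1+\dots+t_j\le n}\ \prod_{l=1}^j\frac{\dd t_l}{\sqrt{\pi t_l}}=\frac{n^{j/2}}{\Gamma(1+j/2)},
\end{equation}
where $d_l\ge1$ and $t_l>0$. Summing over $j\ge2$ gives the second bound. For the first, replacing one factor at a time shows that $\|\prod X_v-\prod X'_v\|\le j(Kn^{-1/4})^{j-1}\|X-X'\|$ for products over $j$ distinct sites. Square this, multiply by \eqref{eq:dir} and sum over $j\ge1$.
\end{proof}

The tail of the disorder enters through the condition
\begin{equation}\label{eq:T}
n^{3/2}\,\E\big[(\gb_n\go)^{1/2};\,\gb_n\go>a\log n\big]\to0\qquad\text{for every }a>0.
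\end{equation}
Suppose $\gb_n=O(n^{-1/4})$. If $\E\go_+^6<\infty$, then \eqref{eq:T} holds, since its left side is at most $n^{3/2}\gb_n^6\,\E\go_+^6\,(a\log n)^{-11/2}$. Under (A) with $\ga>1/2$, condition \eqref{eq:T} is equivalent to (T), since Karamata's theorem gives
\begin{equation}\label{eq:kar}
\E\big[(\go/k)^{1/2};\,\go>k\big]\sim\frac{\ga}{\ga-1/2}\,\bar F(k)\qquad\text{as }k\to\infty.
\end{equation}

In the next proposition, Theorem \ref{thm:main} needs only $\theta=5$, $\eps=1/2$ and $r=4$. The other values serve Theorem \ref{thm:gauss}.

\begin{prop}\label{prop:red}
Assume {\rm(B)} and \eqref{eq:T}, and let $b_n:=\gb_nn^{1/4}$ be bounded. Suppose that $\theta>2$ and $\eps\in(0,1]$ satisfy
\begin{equation}\label{eq:par}
\E\go_+^\theta<\infty,\qquad2\eps<\theta-2,\qquad n\gb_n^{\theta-\eps}=o(b_n).
\end{equation}
Then, with $r=\lceil\theta\rceil-1$,
\[
e^{-c_n^{(r)}}Z_n^\go=\fZ_n(\gb_n\go)+o_\pr(b_n).
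\]
\end{prop}

\begin{proof}
Let $\ell:=\log(1/\gb_n)\ge\frac15\log n$. Put $k:=\eps\ell/\gb_n$ and $\tgo:=\go\ind_{\go\le k}$, so that $e^{\gb_n\tgo}\le\gb_n^{-\eps}$.

\smallskip\noindent{\bf Step 1. (Truncation)} Apply Lemma \ref{lem:key} with $R^2=8\ell$. By \eqref{eq:T},
\[
\pr(G^c)\le5\sqrt{8/\eps}\;n^{3/2}\,\E\big[(\gb_n\go)^{1/2};\,\gb_n\go>\eps\ell\big]\to0 .
\]
Also $\gb_nk\,e^{-R^2/4}=\eps\ell\gb_n^2=o(b_n)$. Markov's inequality gives $\mu^{-n}Z_n^\go=\mu^{-n}Z_n^{\tgo}+o_\pr(b_n)$.

\smallskip\noindent{\bf Step 2. (Linearization)} The variable $\xi:=(e^{\gb_n\tgo}-1)/\gb_n$ tends to $\go$ pointwise. On $\{\gb_n\go\le1\}$ we have $|\xi|\le e|\go|$, and on the complement
\[
\E[\xi^2;\,\gb_n\go>1]\le\gb_n^{-2-2\eps}\,\pr(\gb_n\go>1)\le\gb_n^{\theta-2-2\eps}\,\E\go_+^\theta\to0 .
\]
So $\xi\to\go$ in $L^2$. It follows that $\mu=1+\gb_n\E\xi\to1$ and that $\zeta:=(\xi-\E\xi)/\mu\to\go$ in $L^2$. Since $e^{\gb_n\tgo}/\mu=1+\gb_n\zeta$, Lemma \ref{lem:L2} gives
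\[
\mu^{-n}Z_n^{\tgo}=\fZ_n(\gb_n\zeta)=\fZ_n(\gb_n\go)+o_\pr(b_n).
\]

\smallskip\noindent{\bf Step 3. (Centering)} With $u:=\gb_n\go_+$,
\[
\Big|e^{\gb_n\tgo}-e^{-\gb_n\go_-}-\sum_{j=1}^r\frac{u^j}{j!}\Big|=\Big|e^{u\ind_{\go\le k}}-\sum_{j=0}^r\frac{u^j}{j!}\Big|\le e\,\gb_n^{-\eps}u^\theta .
\]
Indeed, for $u\le1$ the middle expression is a Taylor remainder, at most $eu^{r+1}$. For $u>1$ it is at most $\max\{\gb_n^{-\eps},eu^r\}$. Taking expectations and using $\mu\to1$, we obtain
\[
|n\log\mu-c_n^{(r)}|\le Cn\gb_n^{\theta-\eps}=o(b_n).
\]
As $\fZ_n(\gb_n\go)$ is bounded in $L^2$, the three steps prove the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We have seen that \eqref{eq:T} holds. So does \eqref{eq:par} with $\theta=5$ and $\eps=1/2$, because $n\gb_n^{9/2}=b_n^4\gb_n^{1/2}$. Hence
\[
e^{-c_n^{(4)}}Z_n^\go=\fZ_n(\gb_n\go)+o_\pr(b_n).
\]
If $\gb>0$, Lemma \ref{lem:L2} shows that $\|\fZ_n(\gb_n\go)-\fZ_n(\gb n^{-1/4}\go)\|\le C|b_n-\gb|\to0$. Theorem \ref{thm:input} now gives the first statement.

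If $\gb=0$, the second bound of Lemma \ref{lem:L2} gives
\begin{equation}\label{eq:clt}
\fZ_n(\gb_n\go)=1+b_nN_n+O_\pr(b_n^2),\qquad N_n:=n^{-1/4}\sum_vp(v)\go_v .
\end{equation}
The coefficients of $N_n$ tend to zero uniformly, and their squares add up to $n^{-1/2}\sum_{i\le n}p(2i,0)\to2\pi^{-1/2}$. By Lindeberg's theorem, $N_n$ converges in distribution to $\mathcal N(0,2\pi^{-1/2})$. Taking logarithms, $\log Z_n^\go-c_n^{(4)}=b_nN_n+o_\pr(b_n)$. Finally,
\begin{equation}\label{eq:34}
|c_n^{(4)}-c_n^{(3)}|\le Cn\gb_n^4=Cb_n^4,
\end{equation}
which is $o(b_n)$.
\end{proof}

\section{Proof of Theorem \ref{thm:gauss}}\label{sec:gauss}

Condition (T) forces $\gb_n^{-1}\log n\ge m_n$, so $\gb_n\le n^{-3/(2\ga)+o(1)}$. Thus $b_n=\gb_nn^{1/4}\to0$ in all cases, and \eqref{eq:T} holds.

If $\ga>5$, take $\theta=5$ and $\eps=1/2$ as before. If $\ga\le5$, take $\theta\in(\lceil\ga\rceil-1,\ga)$ so close to $\ga$, and $\eps$ so small, that $2\eps<\theta-2$ and $\theta-1-\eps>\ga/2$. This is possible because $\ga>2$. Then $n\gb_n^{\theta-\eps}/b_n=n^{3/4}\gb_n^{\theta-1-\eps}\to0$, so \eqref{eq:par} holds.

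Proposition \ref{prop:red} and \eqref{eq:clt} give the Gaussian limit with centering $c_n^{(2)}$ for $\ga\le3$, with $c_n^{(3)}$ for $3<\ga\le4$, and with $c_n^{(4)}$ for $\ga>4$. In the last case we conclude by \eqref{eq:34}. \qed

\section{Proof of Theorem \ref{thm:heavy}}\label{sec:heavy}

As in \cite{DZ16}, only the linear term of the expansion survives. We find its limit from its characteristic function, which treats all values of $\ga$ and $\gb$ together.

In this section $b:=\gb_nm_n$, which tends to $\gb$, and $w_v:=\go_v/m_n$. Let $\nu_n:=n^{3/2}\,\pr(w\in\cdot)$ and $a_n:=\E[w\ind_{|w|\le1}]$. By regular variation, $\nu_n\to\nu$ vaguely on $\bR\setminus\{0\}$. Since $1/2<\ga<2$, Karamata's theorem gives
\begin{equation}\label{eq:ui}
\lim_{K\to\infty}\limsup_{n\to\infty}\int_{|w|\notin[1/K,K]}\min\{w^2,|w|^{1/2}\}\,\nu_n(\dd w)=0 .
\end{equation}
It also gives $n^{3/2}a_n\to\kappa$ for $\ga\ne1$, where we use $\E\go=0$ if $\ga>1$. For $\ga=1$ it gives $|a_n|\le n^{-3/2+o(1)}$.

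\smallskip\noindent{\bf Step 1. (Reduction to a sum of independent variables)}
Fix $\delta\in(1/(2\ga),1)$. Apply Lemma \ref{lem:key} with $k=m_n(\log n)^\delta$, $\tgo=\go\ind_{|\go|\le k}$ and $R^2=8\log n$. By \eqref{eq:kar}, (C) and Potter's bounds,
\[
\pr(G^c)\le C\sqrt{\log n}\;n^{3/2}\bar F(k)\le(\log n)^{1/2-\ga\delta+o(1)}\to0 .
\]
Hence $\mu^{-n}Z_n^\go=\mu^{-n}Z_n^{\tgo}+o_\pr(b/n)$.

Let $\xi_v:=g_b(\tgo_v/m_n)$, so that $e^{\gb_n\tgo}=1+b\xi$. Because $\delta<1$, we have
\[
\xi^2+\big|\xi-w\ind_{|w|\le1}\big|\le n^{o(1)}\min\{w^2,1\}.
\]
Since $\E\min\{w^2,1\}=O(n^{-3/2})$, this yields
\begin{equation}\label{eq:xi}
|\E\xi|+\E\xi^2\le n^{-3/2+o(1)}.
\end{equation}
Now $\mu=1+b\E\xi$ and $\mu^{-n}Z_n^{\tgo}=\fZ_n(X)$ with $X=b(\xi-\E\xi)/\mu$. By \eqref{eq:xi} and Lemma \ref{lem:L2}, the linear term of $\fZ_n(X)$ has norm at most $bn^{-1/2+o(1)}$, and the higher terms have total norm at most $b^2n^{-1+o(1)}$. Expanding the logarithm and using $\sum_vp(v)=n$, we get
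\[
\log Z_n^\go=n\log\mu+\sum_vp(v)X_v+o_\pr(b/\sqrt n)=b\sum_vp(v)\xi_v+o_\pr(b/\sqrt n).
\]
Put $q_v:=\sqrt n\,p(v)$. Then
\[
\frac{\sqrt n}{b}\log Z_n^\go=T_n+n^{3/2}a_n+o_\pr(1),\qquad T_n:=\sum_vq_v(\xi_v-a_n).
\]
For $\ga=1$ the term $n^{3/2}a_n$ is exactly the centering in the theorem, and otherwise it tends to $\kappa$. It remains to show that $T_n$ converges in distribution to $2\cW_\gb^{(\ga)}-\kappa$.

\smallskip\noindent{\bf Step 2. (The characteristic function)}
Fix $y\in\bR$ and let $z_v:=\E e^{\mathrm{i}yq_v\xi}-1$. By \eqref{eq:xi}, $|z_v|\le(q_v+q_v^2)\,n^{-3/2+o(1)}$. Moreover $q_v\le\sqrt n$ and $\sum_v(q_v+q_v^2)\le Cn^{3/2}$. Hence $\sum_v|z_v|^2\le n^{-1/2+o(1)}$, and therefore
\[
\E e^{\mathrm{i}yT_n}=\exp\Big(\sum_v(z_v-\mathrm{i}yq_va_n)+o(1)\Big)=\exp\Big(\int_{|w|\le(\log n)^\delta}\psi_n(w)\,\nu_n(\dd w)+o(1)\Big),
\]
where
\[
\psi_n(w):=n^{-3/2}\sum_v\Big(e^{\mathrm{i}yq_vg_b(w)}-1-\mathrm{i}yq_vw\ind_{|w|\le1}\Big).
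\]

We claim that
\begin{equation}\label{eq:psi}
|\psi_n(w)|\le C\min\{w^2,|w|^{1/2}\}.
\end{equation}
For $|w|\le1$ each summand is at most $C(q_v+q_v^2)w^2$ in modulus. For $|w|>1$ we have $|g_b(w)|\le e^{A|w|}$ with a constant $A\ge1$. Let $K:=\sqrt{2A|w|}$. Bound the summands with $|x|\le K\sqrt n$ by $2$, and the others by $|y|q_ve^{A|w|}$. Hoeffding's inequality then gives $|\psi_n(w)|\le6K+2|y|e^{A|w|-K^2/2}$, which proves \eqref{eq:psi}.

Let $Q_n$ be the function equal to $q_{i,x}$ on the cell $(\frac{i-1}n,\frac in]\times(\frac{x-1}{\sqrt n},\frac{x+1}{\sqrt n}]$. The local limit theorem gives $Q_n\to2\rho$ pointwise on $(0,1]\times\bR$. Both functions have integral $2$, so the convergence holds in $L^1$ by Scheff\'e's lemma. The cells have area $2n^{-3/2}$, and for bounded $w$ the summand in $\psi_n$ is uniformly Lipschitz in $q_v$. Consequently, uniformly on bounded sets,
\[
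\psi_n(w)\to\psi(w):=\frac12\int_0^1\!\!\int_\bR\Big(e^{2\mathrm{i}y\rho(t,x)g_\gb(w)}-1-2\mathrm{i}y\rho(t,x)w\ind_{|w|\le1}\Big)\dd x\,\dd t .
\]
The function $\psi$ is continuous away from $\pm1$. Vague convergence, \eqref{eq:ui} and \eqref{eq:psi} now show that $\E e^{\mathrm{i}yT_n}\to\exp\int\psi\,\dd\nu$.

The splitting used for \eqref{eq:psi}, with $\rho$ in place of $q_v$, also gives
\[
\int\min\big\{1,|g_\gb(w)-w\ind_{|w|\le1}|\,\rho\big\}\,\dd\eta\le C\int\min\{w^2,|w|^{1/2}\}\,\dd\nu<\infty .
\]
In addition $\int_{|w|\le1}w^2\rho^2\,\dd\eta<\infty$. So both integrals in \eqref{eq:W} converge. By the exponential formula for Poisson integrals \cite[Chapter 12]{K02}, $\exp\int\psi\,\dd\nu$ is the characteristic function of $2\cW_\gb^{(\ga)}-\kappa$ at $y$. \qed

\section{Proof of Proposition \ref{prop:sharp}}\label{sec:sharp}

Take $\tgo$, $\mu$ and $X:=\gb_n\zeta$ from the proof of Proposition \ref{prop:red}, with $\theta=5$ and $\eps=1/2$. Steps 2 and 3 of that proof do not use \eqref{eq:T}. Together with \eqref{eq:34} they show that $\mu\to1$, that $n^{1/4}\|X\|$ is bounded, and that $n\log\mu-c_n^{(r)}$ is bounded for $r=3,4$. It therefore suffices to show that $\mu^{-n}Z_n^\go$ is not tight.

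Let $\Lambda$ be the set of sites $(i,x)$ with $n/2\le i\le n$, $|x|\le\sqrt{n\log n}$ and $i+x$ even. For $v=(i,x)\in\Lambda$ define
\[
U_v:=\Big\langle\prod_{1\le j\le n,\ j\ne i}(1+X_{j,s_j})\ \Big|\ s_i=x\Big\rangle .
\]
This variable is positive, has mean one and is independent of $\go_v$. Keeping only the paths through $v$ and using $\go\ge\tgo$, we have
\begin{equation}\label{eq:low}
\mu^{-n}Z_n^\go\ge\mu^{-1}p(v)\,e^{\gb_n\go_v}\,U_v .
\end{equation}
By Lemma \ref{lem:bridge} below, $p(v)\ge cn^{-5/2}$ and $\E U_v^2\le C$. The Paley--Zygmund inequality then gives $\pr(U_v\ge1/2)\ge c$.

Let $N$ be the number of $v\in\Lambda$ with $\gb_n\go_v>4\log n$ and $U_v\ge1/2$. Without the second requirement this count would be binomial, with mean
\[
\lambda:=|\Lambda|\,\bar F(4\gb_n^{-1}\log n)\ge c\tau_n .
\]
Thus $\E N\ge c\lambda$ and $\E N^2\le\lambda+\lambda^2$, and so $\pr(N\ge1)\ge c\lambda/(1+\lambda)$. If (T) fails, this probability stays away from zero along a subsequence. On $\{N\ge1\}$, \eqref{eq:low} gives $\mu^{-n}Z_n^\go\ge cn^{3/2}$. \qed

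\appendix
\section{An auxiliary estimate}

\begin{lem}\label{lem:bridge}
In the setting of Section \ref{sec:sharp}, $p(v)\ge cn^{-5/2}$ and $\E U_v^2\le C$, uniformly in $v\in\Lambda$.
\end{lem}

\begin{proof}
Let $v=(i,x)$ and $u:=x/i$, so that $|u|\le1/2$. Let $\bar p$ be the transition probabilities of the walk that steps by $\pm1$ with probabilities $(1\pm u)/2$. This walk has the same bridges as $s$. Stirling's formula gives $\bar p(d,y)\le Cd^{-1/2}$ for all $d\ge1$ and $y\in\bZ$, and $\bar p(i,x)\ge ci^{-1/2}$. Hence
\[
p(i,x)=\bar p(i,x)\,(1+u)^{-(i+x)/2}(1-u)^{-(i-x)/2}\ge ci^{-1/2}e^{-x^2/i}\ge cn^{-5/2}.
\]

The variable $U_v$ is a product of two independent factors, coming from the times before and after $i$. The second has the law of $\fZ_{n-i}(X)$ and is bounded in $L^2$ by Lemma \ref{lem:L2}. Expanding as in \eqref{eq:chaos}, the second moment of the first is
\[
1+\sum_{j\ge1}\frac{\|X\|^{2j}}{\bar p(i,x)^2}\sum\ \prod_{l=1}^{j+1}\bar p(d_l,y_l)^2 ,
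\]
where the inner sum is over $d_l\ge1$ and $y_l\in\bZ$ with $\sum_ld_l=i$ and $\sum_ly_l=x$. One of the $j+1$ lengths $d_l$ is at least $i/(j+1)$, and its factor is at most $C(j+1)/i$. The other $j$ increments determine that one. We sum over them using $\sum_y\bar p(d,y)^2\le Cd^{-1/2}$ and \eqref{eq:dir}. The second moment is therefore at most
\[
1+C\sum_{j\ge1}\frac{(j+1)^2\,(C\sqrt n\,\|X\|^2)^j}{\Gamma(1+j/2)},
\]
which is bounded.
\end{proof}

\begin{thebibliography}{AKQ14}

\bibitem[AKQ14]{AKQ14}
T.~Alberts, K.~Khanin, J.~Quastel,
The intermediate disorder regime for directed polymers in dimension $1+1$.
{\em Ann. Probab.} 42 (2014), 1212--1256.

\bibitem[BT19]{BT19}
Q.~Berger, N.~Torri,
Directed polymers in heavy-tail random environment.
{\em Ann. Probab.} 47 (2019), 4024--4076.

\bibitem[BGT87]{BGT87}
N.~H.~Bingham, C.~M.~Goldie, J.~L.~Teugels,
{\em Regular Variation}. Cambridge University Press, 1987.

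\bibitem[CR26]{CR26}
J.~Cao, G.~Rang,
Scaling limit of $1+1$ dimensional directed polymer with power-law tail and spatial correlated noise.
arXiv:2607.09246 (2026).

\bibitem[CSZ17]{CSZ17}
F.~Caravenna, R.~Sun, N.~Zygouras,
Polynomial chaos and scaling limits of disordered systems.
{\em J. Eur. Math. Soc.} 19 (2017), 1--65.

\bibitem[DZ16]{DZ16}
P.~S.~Dey, N.~Zygouras,
High temperature limits for $(1+1)$-dimensional directed polymer with heavy-tailed disorder.
{\em Ann. Probab.} 44 (2016), 4006--4048; arXiv:1503.01054.

\bibitem[K02]{K02}
O.~Kallenberg,
{\em Foundations of Modern Probability}, 2nd ed. Springer, 2002.

\bibitem[M91]{M91}
C.~Mueller,
On the support of solutions to the heat equation with noise.
{\em Stochastics Stochastics Rep.} 37 (1991), 225--245.

\end{thebibliography}
\end{document}
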